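# Quantum Secure Multi-Party Computation of Arbitrary Channels With Three-Qubit Clients Against Dishonest Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapourniotis, Kashefi, Leichtle, Music and Ollivier lifted classical secure multi-party computation (SMPC) to delegated quantum SMPC for BQP computations, using clients that only send single qubits. They left quantum inputs and outputs open, and gave evidence that collaborative state preparation cannot leave a plane of the Bloch sphere. We lift classical SMPC to arbitrary efficient quantum channels in the same star network. The lift is composable, has exponentially small statistical error and needs only one honest client. Clients with classical data send single Pauli eigenstates. Clients with quantum data work with three qubits, where earlier protocols used registers that grow with the security parameter. As a corollary, single-qubit clients can collaboratively prepare any efficiently preparable state. We also prove two matching limits: states in one plane do not suffice, and a sender that stores one qubit between its $N$ transmissions has error $\Omega(N^{-2})$.

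**Keywords:** Secure Multi-Party Computation, Delegated Computation, Remote State Preparation, Quantum Authentication.

## 1 Introduction

### 1.1 Motivation

In secure multi-party computation, mutually distrustful parties evaluate a function of their private data. In the quantum version the data may be quantum and the function is a channel. A natural setting has one quantum server and many weak clients, with security required against a coalition of the server and all clients but one.

Kapourniotis et al. [1] solved this problem for BQP computations with classical inputs and outputs. Two features confine their protocol to that case. It reduces its error by a majority vote, and its collaborative state preparation works only in the $X$–$Y$ plane. They asked how to handle quantum inputs and outputs, and proposed proving that collaborative preparation outside a plane is impossible.

We show that neither limit is inherent, and we determine how large a client must be to submit a quantum input.

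### 1.2 Related Work

Quantum SMPC was introduced in [2]. Dulek et al. [3], extending [4], handle arbitrary channels against a dishonest majority, but every party needs a quantum computer. The delegated protocols of [5,6] have weak clients but provide no verification.

The closest multi-party result after [1] is that of Kashefi et al. [7]. They prepare arbitrary single-qubit states remotely, also with several clients, which supports computations with quantum output. Their clients need no trusted source, but they apply Clifford operations to registers whose size grows linearly with the security parameter.

For a single client, Fitzsimons and Kashefi [8] reach exponentially small error by encoding the computation in a code of growing distance, and [9] uses their protocol to leave verified states on the server. Recently, Chung et al. [10] verified sampling with negligible statistical error from single-qubit preparations. Their result has one client and a classical output. Kalai, Khurana and Raizes [11] let one classical client run real circuits on states held by the server, assuming LWE and with inverse-polynomial simulation error.

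### 1.3 Overview of the Protocol and Results

Cut-and-choose cannot certify a particular untested instance with negligible error [12]. It can certify that *at least one* untested instance is good. We arrange for one to be enough.

Each instance leaves on the server the Choi state of a secret random real Clifford. The server teleports its register through all untested instances in series and then receives a single correction. A simulator can play the bad instances itself and place its one ideal query in the good instance. The same step removes the influence of dishonest clients.

**Theorem (Informal).** *Clients who send BB84 states, one of whom is honest, can apply a secret real Clifford to a register held by the server, with exponentially small error.*

From this primitive we build a trusted stabiliser computer whose memory sits on the server. It verifies magic states, decodes the clients' inputs, evaluates the circuit and encodes the outputs. The clients' authentication code is chosen so that it can be produced and checked in a stream.

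**Theorem (Informal).** *Composable classical SMPC lifts statistically to quantum SMPC for all efficient channels. Clients with classical data send single Pauli eigenstates. Clients with quantum data process it one qubit at a time, with two ancillas.*

**Theorem (Informal).** *Clients confined to a plane of the Bloch sphere cannot prepare general states on the server. A client that only sends qubits, and stores one qubit between transmissions, cannot submit a quantum input with negligible error.*

### 1.4 Discussion

Several tools are borrowed:

- gate teleportation [13] and colour-class tests [14];
- the analysis of tests through EPR pairs [15,16];
- the serial composition of the clients' random operations [6,7];
- Clifford and trap authentication [17,18];
- magic-state distillation under authentication [3,4,10], with the codes of [19,20];
- the emission of code states from a few qubits, in the spirit of [21].

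The new contributions are the one-good-instance construction of § 2, the resulting multi-party theorem with constant-size clients, and the memory lower bound. We do not claim the special case of single-client sampling, which is due to [10].

The generality has a price. The protocol of [1] tolerates some noise and has no space overhead. Ours assumes noiseless honest devices and has polynomial overhead in space and rounds.

### 1.5 Organisation of the Paper

§ 2 constructs remote Clifford operations, § 3 the stabiliser machine, and § 4 the SMPC protocol. § 5 contains a comparison and the impossibility results. The security framework is recalled in § A, and the standard Facts 1–4 are stated in § B.

## 2 Collaborative Remote Clifford Operations

There are $n$ Clients and a Server, and $\lambda$ is the security parameter. As in [1], the classical SMPC resource acts as a trusted classical party, the *Orchestrator*.

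We write $\mathcal R_m$ for the real Clifford group on $m$ qubits, modulo sign. The state $|\Phi\rangle$ consists of $m$ EPR pairs, and $|\Phi_U\rangle=(I\otimes U)|\Phi\rangle$. Sums of bits are modulo 2, and $a(J)$ is the parity of a string $a$ on a set $J$.

### 2.1 A Universal Pattern with BB84 States

Let $\ell=2m$. The graph $G=(V,E)$ has $2\ell$ main vertices, split into sets $O$ and $O'$ of size $\ell$. Each pair $u,v$ of main vertices is joined by a path $u-\alpha_{uv}-\beta_{uv}-v$. Thus $|V|=16m^2$, and the main vertices, the $\alpha$'s and the $\beta$'s are the classes of a proper 3-colouring. Let $C_G$ be the product of $\mathsf{CZ}$ over all edges.

An *instance* is specified by a set $\Lambda\subseteq V$ and a string $a\in\{0,1\}^V$. A Client sends $\mathsf H|a_v\rangle$ for $v\in\Lambda$ and $|a_v\rangle$ for $v\notin\Lambda$. The Server applies $C_G$, measures $V\setminus O$ in the $\mathsf X$ basis and reports the outcomes $s$.

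**Lemma 1.** *Given $U\in\mathcal R_m$, one can efficiently compute a set $\Lambda$, commuting Paulis $g_1,\dots,g_\ell$ on $O$ with joint eigenbasis $\{|\Phi_{PU}\rangle: P\text{ a Pauli}\}$, and sets $I_k\subseteq V$, $J_k\subseteq V\setminus O$, such that*

$$C_G\Big(\prod_{v\in I_k\cap\Lambda}\mathsf X_v\prod_{v\in I_k\setminus\Lambda}\mathsf Z_v\Big)C_G=g_k\otimes\mathsf X_{J_k}.\tag{1}$$

*Proof.* By Fact 2, $|\Phi_U\rangle$ equals, up to a Pauli, a state $|\psi\rangle\propto\sum_{x:Mx=0}(-1)^{q(x)}|x\rangle$. Here $M$ is an $\ell\times\ell$ binary matrix and $q$ is a sum of monomials $x_ux_v$ with $u\ne v$. Attach the variables $x$ to $O$ and new variables $y$ to $O'$.

Let $\Lambda$ contain the main vertices, together with $\alpha_{uv},\beta_{uv}$ for every pair whose monomial occurs in $q(x)+y\cdot Mx$. Take $a=0$, and let $|\Gamma\rangle$ be the state after $C_G$. For bits $b,b'$ we have

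$$\sum_{\alpha,\beta}(-1)^{b\alpha+\alpha\beta+\beta b'}=2(-1)^{bb'}.$$

So projecting $V\setminus O$ onto $|+\rangle$ leaves a nonzero multiple of $\sum_{x,y}(-1)^{q(x)+y\cdot Mx}|x\rangle\propto|\psi\rangle$.

Let $g_1,\dots,g_\ell$ generate the stabiliser of $\psi$. Expand $|\Gamma\rangle\langle\Gamma|$ as a sum of its stabilisers. Only those of the form $g\otimes\mathsf X_J$ survive the projection, so some $\pm g_k\otimes\mathsf X_{J_k}$ stabilises $\Gamma$. The sign is $+$ because $g_k\psi=\psi$. Every stabiliser of $\Gamma$ has the form on the left of (1), and the sets are found by Gaussian elimination. ∎

For any $a$, Equation (1) shows that an honest Server is left with the eigenvector of the $g_k$ with eigenvalues $(-1)^{a(I_k)+s(J_k)}$. This vector is $|\Phi_{\tilde U}\rangle$ with $\tilde U=PU$ for a unique Pauli $P$. The Orchestrator always computes $\tilde U$ by this rule from the reported $s$.

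### 2.2 The Protocol and its Security

> **Resource 1 (Remote Clifford).** The Orchestrator inputs $U\in\mathcal R_m$ and the Server is notified. The Server inputs $m$ qubits and receives them back with $U$ applied. A dishonest Server may abort instead. The Orchestrator learns whether it aborted.

> **Protocol 1 (Collaborative Remote Clifford).**
> 1. Each Client sends $\lambda$ instances, whose descriptions $(\Lambda,a)$ it receives privately from the Orchestrator. The string $a$ is uniform. Independently, each instance is of one of two equally likely types.
>    - *Test:* $\Lambda$ is a uniformly random colour class.
>    - *Gate:* $\Lambda$ is given by Lemma 1 for a uniform $U_i\in\mathcal R_m$.
> 2. The Server reports $s$ for all instances.
> 3. For each test and each $v\in\Lambda\setminus O$, the Orchestrator checks that $s_v=a_v+a(N_G(v))$, where $N_G(v)$ is the set of neighbours of $v$. It aborts if a check fails. Otherwise it announces the gate instances, which we renumber $1,\dots,p$.
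> 4. The Server teleports its register through these instances in order and reports the Pauli outcomes $Q_1,\dots,Q_p$.
> 5. The Orchestrator computes $W=\tilde U_pQ_p\cdots\tilde U_1Q_1$ and sends $R=UW^{-1}$. The Server applies $R$.

**Theorem 1.** *Protocol 1 is perfectly correct. It constructs Resource 1 with error $(5/6)^\lambda$ against any coalition of the Server and at most $n-1$ Clients.*

*Proof of Correctness.* In a test, all neighbours of $v\in\Lambda$ are computational basis states, so the check holds. Teleporting through $|\Phi_{\tilde U_i}\rangle$ with outcome $Q_i$ applies $\tilde U_iQ_i$. The total operation is $RW=U$. ∎

*Proof of Security.* Fix an honest Client $h$, and let $\kappa=4^m/|\mathcal R_m|$.

> **Simulator 1.** It runs the Orchestrator and the honest Clients as in the protocol, except on the instances of Client $h$.
> 1. For these instances it sends halves of EPR pairs and keeps the other halves.
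> 2. When $s$ is reported, it applies $C_G$ to the kept halves and measures $V\setminus O$ in the $\mathsf X$ basis, with outcome $s^*$. The instance is *good* if $s=s^*$.
> 3. It now chooses the types and colours. A test passes if $s$ and $s^*$ agree on its colour class outside $O$. If the tests of all Clients pass but no gate instance of $h$ is good, it gives up. Otherwise, unless it has aborted, let $i^*$ be the first good gate instance of $h$.
> 4. For every other gate instance of $h$, it samples $U_i$ and measures each $g_k$ on the kept qubits, with outcome $(-1)^{c_k}$. It computes $\tilde U_i$ from the bits $c_k+(s+s^*)(J_k)$.
> 5. Once the $Q_i$ are reported, it knows $A,B\in\mathcal R_m$ with $W=A\tilde U_{i^*}B$. It applies $B^{-1}$ to the first $m$ kept qubits of $i^*$ and passes them through Resource 1. It applies $A$ to the other $m$. It then measures the POVM $\{\kappa|\Phi_{R^{-1}}\rangle\langle\Phi_{R^{-1}}|\}_{R\in\mathcal R_m}$ and sends the outcome $R$.

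We transform the real system into the simulated one.

*Delaying the choices.* Sending a random eigenstate of $\mathsf X$ or $\mathsf Z$ is equivalent to sending half of an EPR pair and measuring the other half in that basis. So the types, bases and values of Client $h$ can be determined after $s$ is reported.

The string $a$ is used only through the parities $a(I_k)$ in a gate instance, and through $a_v+a(N_G(v))$ in a test. It therefore suffices to measure the corresponding Pauli products. After $C_G$, these are $g_k\otimes\mathsf X_{J_k}$ by (1), and $\mathsf X_v$ respectively. All of them commute with every $\mathsf X_v$, $v\notin O$, so measuring $s^*$ first changes nothing.

A test check then reads $s_v=s_v^*$. In a gate instance, $a(I_k)+s(J_k)=c_k+(s+s^*)(J_k)$. These are the rules in steps 3 and 4.

*The probability of giving up.* Condition on all $s$ and $s^*$, which are independent of the types and colours. For the Simulator to give up, each good instance of $h$ must be a test, which has probability $1/2$. Each other instance of $h$ must be a gate or a passing test, which has probability at most $\frac12+\frac12\cdot\frac23=\frac56$. These events are independent, so the total probability is at most $(5/6)^\lambda$.

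*The good instance.* Since $s=s^*$ on $i^*$, the real system obtains $\tilde U_{i^*}$ by choosing $U_{i^*}$ uniformly and measuring the kept qubits in the basis $\{|\Phi_{PU_{i^*}}\rangle\}_P$. This is the POVM $\{\kappa|\Phi_{\tilde U}\rangle\langle\Phi_{\tilde U}|\}_{\tilde U\in\mathcal R_m}$, which is thus efficient. Its outcome is used only to compute $R$, so it can be postponed until then.

The map $\tilde U\mapsto R$ is a bijection, with $\tilde U^{-1}=BU^{-1}RA$. All these matrices are real orthogonal, and $\langle\Phi|(I\otimes L)=\langle\Phi|(L^{\mathsf T}\otimes I)$ for any matrix $L$. Hence

$$\langle\Phi_{\tilde U}|=\langle\Phi|(I\otimes BU^{-1}RA)=\langle\Phi_{R^{-1}}|\,(UB^{-1}\otimes A).$$

The right side is the measurement of step 5. The two systems are therefore identical unless the Simulator gives up. ∎

## 3 Trusted Computation on the Server's Memory

### 3.1 A Remote Stabiliser Machine

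> **Resource 2 (Stabiliser Machine).** The register size $k$, the number of steps $\tau$ and integers $r_1,\dots,r_\tau$ are public. At the first step, the Server inputs a $k$-qubit register $D$.
>
> At step $t$, the Orchestrator inputs $G_t\in\mathcal R_k$ and the Server is notified. The Resource applies $G_t$, measures the first $r_t$ qubits in the computational basis and gives the outcome to the Orchestrator. Either party may abort at any step.
>
> After the last step, the Orchestrator may release $D$ to the Server.

> **Protocol 2.** The Server appends a register $T=|0^\lambda\rangle$ to $D$. Set $K_0=I$. At step $t$:
> 1. The Server appends tag registers $B=|0^{r_t}\rangle$ and $B'=|0^\lambda\rangle$. The Orchestrator samples a uniform $K_t\in\mathcal R_{k+\lambda}$ and a uniform linear map $L:\mathbb F_2^{\lambda+r_t}\to\mathbb F_2^\lambda$.
> 2. They call Resource 1 once, with the product of the following operations.
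>    - Apply $K_{t-1}^{-1}$ to $DT$, then $G_t$ to $D$.
>    - Add $b$ to $B$ and $L(\theta,b)$ to $B'$, where $\theta$ and $b$ are the computational basis values of $T$ and of the first $r_t$ qubits.
>    - Apply a random $\mathsf Z$-type Pauli to $T$ and those $r_t$ qubits, and a random Pauli to $BB'$.
>    - Apply $K_t$ to $DT$.
> 3. The Server measures $BB'$ and reports the result. The Orchestrator removes the bit flips of its Pauli, obtaining $(\beta,\beta')$. It takes $\beta$ as the outcome if $\beta'=L(0,\beta)$, and aborts otherwise.
>
> To release $D$, the Orchestrator announces $K_\tau$, which the Server undoes.

**Theorem 2.** *Protocol 2 is perfectly correct. It constructs Resource 2 from $\tau$ calls to Resource 1, with error $5\tau2^{-\lambda}$ against a dishonest Server.*

*Proof.* With an honest Server, $\theta=0$ and $\beta=b$ at every step, which gives correctness. For security we modify the real system twice.

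*Tags.* The random $\mathsf Z$ operators amount to measuring $\theta$, $b$ and the submitted value $y$ of $BB'$. The random bit flips make the returned value $w$ of $BB'$ uniform and independent of everything else, including $L$.

Let $z$ be the Server's report and write $z+w+y=(\Delta,\Delta')$. Then $\beta=b+\Delta$, and the check is equivalent to $L(\theta,\Delta)=\Delta'$. The map $L$ is independent of $(\theta,\Delta,\Delta')$. If $(\theta,\Delta)\ne0$, the check passes with probability $2^{-\lambda}$. At this cost per step, we replace the check by the condition that $\theta$, $\Delta$ and $\Delta'$ all vanish.

*Memory.* For $1\le t<\tau$, write $K_t=PK$ with $P$ a uniform Pauli and $K$ uniform in $\mathcal R_{k+\lambda}$. This key serves only to encrypt at step $t$ and decrypt at step $t+1$. By Fact 4, we may give the Server halves of EPR pairs and obtain a Pauli $E$ from what it returns. The register $DT$ then suffers $K^{-1}EK$, where $K$ is independent of $E$.

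If step $t$ was accepted, $T$ is in state $|0^\lambda\rangle$. If $E\neq I$, then by Fact 1 the error $K^{-1}EK$ is uniform over at least $4^{k+\lambda}/4$ Paulis. At most $4^k2^\lambda$ Paulis flip no bit of $T$. So, at a cost of $4\cdot2^{-\lambda}$, we replace the condition $\theta=0$ at step $t+1$ by $E=I$.

*The simulator.* The resulting system can be run without access to $G_t$ or $b$. The simulator passes the first submitted $D$ to Resource 2 and measures the first submitted $T$ itself. At each step it measures $y$ and returns EPR halves and a uniform $w$. It lets the step complete exactly when the modified conditions hold.

On release it receives $D$, applies a uniform $K\in\mathcal R_{k+\lambda}$ to $D\otimes|0^\lambda\rangle$, and teleports the result through its last EPR pairs. It announces $PK$, where $P$ is the teleportation byproduct. This is equivalent to having encrypted with the uniform key $PK$ at step $\tau$. ∎

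With Resource 2, the Orchestrator can secretly apply real Cliffords, measure symmetric Paulis and reset qubits, all adaptively.

### 3.2 Verified Magic States

Let $|M\rangle=\mathsf{CCZ}|{+}{+}{+}\rangle$. The states $\mathsf Z^e|M\rangle$, $e\in\mathbb F_2^3$, form a basis. For $i=1,2,3$, let $S_i$ be $\mathsf X$ on qubit $i$ times $\mathsf{CZ}$ on the other two. These are commuting real Cliffords, and $S_i$ has eigenvalue $(-1)^{e_i}$ on $\mathsf Z^e|M\rangle$.

Such a state can be *injected* into three data qubits with basis values $x$. Add $x$ to it with CNOTs and measure it. The outcome $u$ is uniform, and the data acquires the phase $(-1)^{\prod_i(x_i+u_i)+e\cdot x}$ up to a global sign. The exponent differs from $x_1x_2x_3+e\cdot x$ by a known polynomial of degree at most two. A real Clifford correction therefore leaves $\mathsf Z^e\,\mathsf{CCZ}$ applied to the data.

Let $r$ be the least integer with $2^{r+1}>\lambda$, and let $\mu=3r+1$. Then $2^\mu=O(\lambda^3)$.

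> **Protocol 3 (Distillation, run on the machine).** For each nonzero $\xi\in\mathbb F_2^\mu$, the Server has supplied two candidates for $|M\rangle$.
> 1. Apply a random product of the $S_i$ to every candidate.
> 2. In each pair, keep one candidate at random. On the other, choose a random $i$, measure qubit $i$ in the $\mathsf X$ basis and the other two in the $\mathsf Z$ basis. Reject unless the first outcome is the product of the other two.
> 3. Prepare qubits in $|+\rangle$ for the coefficients of three polynomials $f_1,f_2,f_3$ on $\mathbb F_2^\mu$ of degree at most $r$. For each $\xi\ne0$, compute $(f_1(\xi),f_2(\xi),f_3(\xi))$ with CNOTs, inject the kept candidate, and uncompute.
> 4. Measure the non-constant coefficients in the $\mathsf X$ basis and reject unless all outcomes are $+$. Output the three constant coefficients.

**Lemma 2.** *Honest candidates are always accepted. For arbitrary candidates, except with probability $(5/6)^\lambda$, Protocol 3 rejects or outputs exactly $|M\rangle$.*

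*Proof.* Step 1 amounts to measuring the label $e$ of every candidate, and the test in step 2 checks that $e_i=0$. A pair containing a nonzero label is rejected with probability at least $1/6$, independently of other pairs. If there are at least $\lambda$ such pairs, all tests pass with probability at most $(5/6)^\lambda$.

Otherwise, the kept labels define functions $e_1,e_2,e_3$ of $\xi\neq0$, each of weight less than $\lambda$. Since $f_1f_2f_3$ has degree less than $\mu$, its values sum to zero over $\mathbb F_2^\mu$. So step 3 applies the phase with exponent

$$f_1(0)f_2(0)f_3(0)+\sum_i\sum_{\xi\neq0}e_i(\xi)f_i(\xi).$$

If all $e_i$ vanish, step 4 accepts and outputs $|M\rangle$.

Conversely, step 4 accepts only if each $e_i$ is orthogonal to all non-constant monomials of degree at most $r$. These vanish at $\xi=0$. Extend $e_i$ to $\xi=0$ so that its weight is even. It is then orthogonal to all polynomials of degree at most $r$, and its weight is at most $\lambda<2^{r+1}$. By Fact 3 it is zero. ∎

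## 4 Quantum Secure Multi-Party Computation

**Authentication with three qubits.** To *frame* a sequence of data qubits, place each in a triple with two traps $|0\rangle$ and $|+\rangle$, in an independent random order. Then apply a uniform Pauli to all qubits. The key consists of the orders and the Pauli. To check a frame, undo the Pauli and measure the traps. This is a variant of the trap code [18] that preserves the order of the data.

To *authenticate* a qubit, encode it in the Shor code of distance $\lambda$,

$$|b\rangle\mapsto 2^{-\lambda/2}\big(|0^\lambda\rangle+(-1)^b|1^\lambda\rangle\big)^{\otimes\lambda},$$

and frame the $\lambda^2$ resulting qubits. Verification checks the traps and rejects on any nonzero syndrome.

**Lemma 3.**
1. *A fixed Pauli error that touches at least $\lambda$ triples of a frame passes the traps with probability at most $(2/3)^\lambda$.*
2. *On an authenticated qubit, an error that touches fewer triples is rejected or acts trivially. For any Pauli error, acceptance depends only on the error and the orders.*
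3. *Authentication and verification can be performed with three qubits, of which at most two are stored between transmissions.*

*Proof.* A non-identity Pauli at a given position is detected by at least one of the two traps. That trap occupies the position with probability $1/3$, independently for each triple. This proves (1). Part (2) holds because the code has distance $\lambda$ and all checks are stabiliser measurements.

For (3), call the qubits $D,A,F$, with the input in $D$. For each of the first $\lambda-1$ blocks, reset $A$, apply a CNOT from $D$ to $A$, and apply $\mathsf H$ to $A$. Then, $\lambda-1$ times, reset $F$, apply a CNOT from $A$ to $F$, and send $F$. Finally send $A$. For the last block, apply $\mathsf H$ to $D$ and use it in place of $A$. Traps are prepared in $F$ when it is free, and each qubit receives its Pauli as it leaves.

The code is invariant under reversing the order of its qubits. So the reversed circuit, with measurements in place of resets, verifies and decodes the qubits as they arrive. ∎

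**Quantum SMPC Resource.** Circuits use the gates $\mathsf H,\mathsf Z,\mathsf S,\mathsf{CNOT},\mathsf{CCZ}$, ancillas $|0\rangle$, final measurements and discards. This set is universal (§ B). A circuit is *real* if it contains no $\mathsf S$. Its *shape* consists of its width, its number $g$ of $\mathsf{CCZ}$ gates, the sizes of each Client's inputs and outputs, and whether it is required to be real.

> **Resource 3 (Quantum SMPC).** A shape is public, together with an efficient rule $x\mapsto C_x$ that produces circuits of this shape.
>
> Client $j$ inputs a string $x_j$ and a quantum register. The Resource applies $C_x$ to the joint input, where $x=(x_1,\dots,x_n)$. Corrupted Clients receive their classical and quantum outputs first.
>
> The coalition may abort before or after this point. All honest Clients then receive $\mathsf{Abort}$. Otherwise they receive their outputs.

If the Server has its own inputs or outputs, it additionally plays one of the Clients.

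**Delegated QSMPC Protocol.** The gate $\mathsf S$ is implemented with a reusable qubit $|{+i}\rangle=(|0\rangle+i|1\rangle)/\sqrt2$. Since $\mathsf{ZX}|{+i}\rangle=i|{+i}\rangle$, a controlled-$\mathsf{ZX}$ onto this qubit applies $\mathsf S$ to the control. Controlled-$\mathsf{ZX}$ is a real Clifford.

> **Protocol 4 (Delegated Quantum SMPC).**
> 1. The Clients give their $x_j$ to the Orchestrator and privately receive fresh keys. Each Client authenticates its input qubits and sends them to the Server. Unless the shape is real, it also sends a *reference frame* whose data is $|{+i}\rangle^{\otimes\lambda}$.
> 2. The Server places these frames, the magic-state candidates and enough work qubits in a register $D$. It runs the machine on $D$ with the Orchestrator and the Clients, using Protocols 2 and 1.
> 3. The Orchestrator performs the following steps on a fixed public schedule. It then aborts if any check has failed.
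>    - Reset the work qubits and run Protocol 3 $g$ times.
>    - Check the traps of all reference frames. Measure $\mathsf Y\otimes\mathsf Y$ on each consecutive pair of their $n\lambda$ data qubits and check that all outcomes are $+1$. Keep one of these qubits.
>    - Verify and decode all inputs.
> 4. On the machine, it evaluates $C_x$ and measures the classical outputs. It authenticates each output qubit with a fresh key, applies a uniform Pauli to all other qubits, and releases $D$.
> 5. Each Client privately receives its output keys and obtains its frames from the Server. It verifies them and tells the Orchestrator whether it accepts.
> 6. If all accept, the Orchestrator delivers the classical outputs, and the Clients output these with their decoded qubits. Otherwise everyone aborts.

A reference frame is a product of Pauli eigenstates. Hence a Client without quantum data only sends single Pauli eigenstates, and only BB84 states if the shape is real. A Client with quantum data handles one data qubit at a time, with two ancillas.

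**Theorem 3 (Security of Delegated Quantum SMPC).** *Let $q$ be the total number of quantum input and output qubits, and $\tau$ the number of machine steps. Protocol 4 constructs Resource 3 from classical SMPC and insecure quantum channels between each Client and the Server. It is perfectly correct. Against any coalition that omits at least one Client, its error is at most*

$$(6\tau+g+q+1)\,(5/6)^\lambda.$$

*The number $\tau$ and the running times of all parties and of the simulator are polynomial in $n$, $\lambda$ and the circuit size.*

*Proof.* In an honest run all checks pass, and the distilled states and the reference qubit are exact. This gives correctness. Each subroutine has polynomial size.

For security we may assume that the Server is corrupted, since otherwise the simulator can run the honest Server itself. Let $h$ be an honest Client. By Theorems 1 and 2, we replace the machine by Resource 2 at a cost of

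$$\tau(5/6)^\lambda+5\tau2^{-\lambda}\le6\tau(5/6)^\lambda.$$

> **Simulator 2.**
> 1. It receives the corrupted $x_j$, issues keys to the corrupted Clients and sends the honest reference frames as prescribed. In place of each honest input frame, it sends halves of EPR pairs.
> 2. On receiving $D$, it Bell-measures the positions of the honest input frames against its own halves, obtaining Paulis. It samples the orders and computes whether these errors would be accepted. It runs the rest of step 3 itself, and aborts if any check fails.
> 3. It issues the machine's remaining notifications. It then submits the corrupted $x_j$ and the decoded corrupted inputs to Resource 3, and receives the corrupted outputs.
> 4. It releases a register containing the authenticated corrupted outputs, EPR halves in place of the honest output frames, and maximally mixed qubits elsewhere. It sends the corrupted Clients their keys.
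> 5. It decides acceptance of the honest output frames as in step 2, and completes step 6 of the protocol. Every abort is forwarded to Resource 3.

In the real system, apply Fact 4 to every frame of an honest Client. Each such frame then suffers a Pauli error that is independent of its orders. Consider the following classical events.

- In some run of Protocol 3, at least $\lambda$ pairs contain a nonzero label and all tests pass. By the proof of Lemma 2, this has probability at most $g(5/6)^\lambda$.
- The error on an honest input or output frame, or on the reference frame of $h$, touches at least $\lambda$ triples and passes the traps. By Lemma 3, this has probability at most $(q+1)(2/3)^\lambda$.

Suppose that neither event occurs and that step 3 accepts. The distilled states are then exact, and the honest inputs are intact.

Some data qubit of the reference frame of $h$ is untouched, so it is in state $|{+i}\rangle$. The parity checks commute with $\mathsf Y$ on this qubit, and passing them forces all $n\lambda$ data qubits to have the same $\mathsf Y$ value. The retained qubit is therefore exactly $|{+i}\rangle$.

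So the machine applies exactly $C_x$ to the honest inputs and the decoded corrupted inputs. Accepted honest outputs arrive intact. The remaining released qubits are encrypted with a key that is never used again, so they are maximally mixed and independent of everything else. By Lemma 3(2), acceptance of honest frames does not depend on the data, and the Simulator computes it correctly.

The real and simulated systems thus coincide outside the two events. Adding the costs gives the bound. ∎

**Corollary 1 (Classical inputs and outputs).** *Every efficient quantum computation with classical inputs and outputs, including sampling, has a delegated SMPC protocol with exponentially small error in which Clients only send BB84 states.*

*Proof.* Use $|0\rangle$ as the reference qubit, which makes the circuit real. The circuit commutes with $\mathsf Y$ on that qubit, so it runs an equal mixture of $C_x$ and its complex conjugate. These have the same output distribution. ∎

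Up to a fixed rotation, the BB84 states are four of the eight states used in [1]. So Corollary 1 needs no more from the Clients than [1] does.

**Corollary 2 (Collaborative preparation of arbitrary states).** *Let $\{|\psi_z\rangle\}$ be an efficiently preparable family of states. Clients who send single Pauli eigenstates can construct the resource that takes $z$ from the Orchestrator and gives one copy of $|\psi_z\rangle$ to the Server. The error is exponentially small against the Server and $n-1$ Clients.*

*Proof.* Run Protocol 4 with $z$ supplied by the Orchestrator and a circuit that prepares $|\psi_z\rangle$ to precision $2^{-\lambda}$, padded to a fixed shape. Send the output keys to the Server, which decodes. Simulator 2 treats this as a corrupted party's output. No honest party needs to report an abort, since none has an output. ∎

In particular, this covers the states $|+_\theta\rangle$ together with $|0\rangle$ and $|1\rangle$, the set for which [1] expected an obstruction. Their lemma about gadgets on two qubits remains valid. Our protocol uses many qubits and tests, so it lies outside the scope of that lemma.

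## 5 Discussion

### 5.1 Comparison with Other QSMPC Protocols

| Protocol | Clients | Functionality | Client hardware | Simulation error |
|---|---|---|---|---|
| Dulek et al. [3] | many | any channel | quantum computer | negligible |
| Kapourniotis et al. [1] | many | BQP | one qubit | negligible |
| Kashefi et al. [7] | many | quantum outputs | $\Omega(\lambda)$ qubits | negligible |
| Chung et al. [10] | one | sampling | one qubit | negligible |
| Kalai et al. [11] | one | real circuits, quantum data at the server | classical, assuming LWE | inverse polynomial |
| This work | many | any channel | one qubit; three for quantum data | exponentially small |

The multi-party entries take classical SMPC as given. For [10], the table describes their information-theoretic protocol.

### 5.2 Impossibility of General Preparation from a Single Plane

The reference frames are the only states outside a plane that a Client with classical data sends. Some such state is necessary. The argument uses the conjugation symmetry known from self-testing [22], which also appears in [1,11].

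**Proposition 1.** *Suppose the Clients only send qubits in one plane through the centre of the Bloch sphere, and all other communication is classical. Then any construction of remote preparation of the six Pauli eigenstates has error $\epsilon\ge1/6$.*

*Proof.* Choose a basis in which the transmitted states are real. A Server that applies the complex conjugates of its honest operations produces the honest distribution of transcripts and the conjugate of the honest output. Composing it with the simulator gives a channel that maps each of the six states to its conjugate, with fidelity at least $1-2\epsilon$.

Conjugation acts on Bloch vectors as $-O$ for a rotation $O$. If $T$ is the channel's Bloch matrix, its average fidelity on the six states is $\frac12-\frac16\operatorname{tr}(O^{\mathsf T}T)$. The quantity $(1+\operatorname{tr}(O^{\mathsf T}T))/4$ is an entanglement fidelity, hence non-negative. So $1-2\epsilon\le2/3$. ∎

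### 5.3 Impossibility of Quantum Inputs with One Qubit of Memory

Our Clients store two qubits between transmissions. For a Client that only sends qubits, one is not enough.

Consider the instance of Resource 3 that delivers one qubit from Client 1 to Client 2. Client 1 starts with this qubit in a one-qubit memory $M$ and acts for $N$ rounds. In each round it receives a classical message and applies an arbitrary instrument. It then sends a classical message and at most one qubit $F$ to the Server, and stores one qubit in $M$. Its classical memory and all other parties are unrestricted.

**Theorem 4.** *If such a protocol has error $\epsilon$, both for correctness and against a dishonest Server, then $\epsilon\ge(2320N)^{-2}$.*

*Proof.* Let the input be maximally entangled with a reference $R$. We may assume that Client 1 keeps all its classical data and that each instrument outcome $o$ has one Kraus operator $W_o:M\to MF$. A round without a qubit is given a dummy $F$.

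Fix a round of the honest execution. Let $z$ be Client 1's record just before its instrument, and $\rho_z$ the corresponding unnormalised state of $RM$. Write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices. For $A\in\{I,\sigma_1,\sigma_2,\sigma_3\}$, define $v_A(z,o)\in\mathbb R^3$ by

$$v_A(z,o)_i=\operatorname{tr}\big[(\sigma_i\otimes W_o^\dagger A_FW_o)\,\rho_z\big].$$

*Each transmitted qubit is almost uncorrelated with $R$.* Purify the execution. Let $|\eta\rangle$ be the state after this instrument, and $\mathcal V$ the isometry for the rest of the protocol. Let $\Pi$ project on acceptance by Client 2, and let $\Phi$ project $R$ and the output onto the EPR state. Correctness, and security against the Server that applies $A$ to $F$, give

$$\|(1-\Pi\Phi)\mathcal V\eta\|\le\sqrt\epsilon,\qquad\|\Pi(1-\Phi)\mathcal VA\eta\|\le\sqrt\epsilon.$$

Let $B$ apply to $R$ the observable $\sum_i n_i\sigma_i$, where $n$ is a unit vector along $v_A(z,o)$, controlled on the record $(z,o)$. Then $B$ commutes with $\mathcal V$ and $\Pi$, and $\Phi B\Phi=0$. Hence

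$$\sum_{z,o}|v_A(z,o)|=\langle\mathcal V\eta|B|\mathcal VA\eta\rangle\le\sqrt\epsilon+\big|\langle\mathcal V\eta|\Phi B\,\Pi(1-\Phi)|\mathcal VA\eta\rangle\big|\le2\sqrt\epsilon.\tag{2}$$

*A potential.* For a positive operator $\rho$ on $RM$, set

$$\varphi(\rho)=\max\Big\{0,\ \max_u\langle\Phi_u|\rho|\Phi_u\rangle-\tfrac78\operatorname{tr}\rho\Big\},$$

where $u$ ranges over unitaries. The function $\varphi$ is homogeneous, subadditive, invariant under unitaries on $M$, and 1-Lipschitz in trace norm.

The potential is the sum of $\varphi$ over Client 1's records. It starts at $1/8$. An incoming message splits each state into a sum, so it cannot lower the potential.

After the last round, the final state is within $2\sqrt\epsilon$ in trace norm of $\Pi\Phi\mathcal V\eta$. In that state $R$ is maximally mixed and independent of $M$ and the record, so $\varphi$ vanishes. The final potential is therefore at most $2\sqrt\epsilon$.

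*While $M$ holds the input, the instrument is almost insensitive to it.* Only records with $\varphi(\rho_z)>0$ can lose potential. Fix one, write $\rho=\rho_z$, and put

$$p=\operatorname{tr}\rho,\qquad T_{ij}=\operatorname{tr}[(\sigma_i\otimes\sigma_j)\rho]/p,\qquad r_i=\operatorname{tr}[(\sigma_i\otimes I)\rho].$$

We have $\langle\Phi_u|\rho|\Phi_u\rangle=p(1+\operatorname{tr}(O_uT))/4$ for an orthogonal matrix $O_u$. So the singular values of $T$ sum to more than $5/2$. Each is at most 1, so each exceeds $1/2$.

Write $W_o^\dagger A_FW_o=t_{o,A}I+y_{o,A}\cdot\sigma$, and let $\gamma_o=\sum_A|y_{o,A}|$. Then

$$v_A(z,o)=t_{o,A}\,r+pT\,y_{o,A},\qquad\sum_o|t_{o,A}|\le1,\qquad r=\sum_ov_I(z,o).$$

It follows that $p\sum_o\gamma_o\le2\sum_{o,A}|v_A(z,o)|+8|r|$. Summing over these records and using (2) gives

$$\sum_zp\sum_o\gamma_o\le32\sqrt\epsilon.\tag{3}$$

*Such an instrument is almost unitary on $M$.* Fix $o$ with $W_o\neq0$ and drop the index. Choose an orthonormal basis of $F$ in which $W=w_0\otimes|0\rangle+w_1\otimes|1\rangle$ satisfies

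$$\operatorname{tr}w_0^\dagger w_1=0,\qquad c:=\tfrac12\operatorname{tr}w_0^\dagger w_0\ \ge\ c':=\tfrac12\operatorname{tr}w_1^\dagger w_1.$$

Expanding $|a\rangle\langle b|$ in Paulis shows that the traceless part of each $w_a^\dagger w_b$ has operator norm at most $\gamma$. Also $\|w_a\|\le\sqrt{2c}$. The polar decomposition of $w_0$ therefore gives a unitary $u$ with $\|w_0-\sqrt c\,u\|\le\gamma/\sqrt c$. Consequently

$$\sqrt c\,\|w_1\|\le\|w_0^\dagger w_1\|+\|w_0-\sqrt c\,u\|\,\|w_1\|\le3\gamma,$$

and so $c'\le\|w_1\|^2\le5\gamma$.

The new state $w_0\rho w_0^\dagger+w_1\rho w_1^\dagger$ is thus within $3\gamma p+5\gamma p$ of $c\,u\rho u^\dagger$ in trace norm. Its potential is at least $c\,\varphi(\rho)-8\gamma p$. Since $\sum_o(c_o+c'_o)=1$ and $\varphi(\rho)\le p/8$, the record $z$ loses at most $9p\sum_o\gamma_o$.

By (3), each round lowers the potential by at most $288\sqrt\epsilon$. Hence $1/8\le288N\sqrt\epsilon+2\sqrt\epsilon\le290N\sqrt\epsilon$. ∎

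### 5.4 Open Questions

Theorem 4 does not cover Clients that receive qubits while holding their input, and we prove no matching bound for receiving an output. It is also open whether three-qubit Clients can tolerate noise, and how far the Server's overhead can be reduced. Finally, our abort is unanimous but does not identify a cheater.

# Auxiliary Supporting Material

## A The Abstract Cryptography Framework

We use the framework of [23], with one adversary controlling a fixed coalition. A protocol *constructs* a resource with error $\epsilon$ if two conditions hold:

- the honest execution is indistinguishable from the resource, up to advantage $\epsilon$;
- for each permitted coalition there is a simulator such that the honest parties' execution is indistinguishable from the resource with the simulator attached, up to advantage $\epsilon$.

Distinguishers are unbounded and may hold quantum side information. Errors add under composition. Our simulators are efficient, so the classical SMPC may be instantiated by any protocol that is composably secure against quantum polynomial-time adversaries.

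As in [1], the classical SMPC resource keeps a state between calls and has unanimous abort. Private messages are obtained by masking its outputs with one-time pads supplied by their recipients. Our simulators forward any abort of this resource to the ideal resource. We treat its random choices as exact. Generating them from fair bits adds an exponentially small error.

## B Standard Facts

**Fact 1** [24,25]. The group $\mathcal R_m$ is generated by $\mathsf H$, $\mathsf Z$ and $\mathsf{CNOT}$. Its elements can be sampled uniformly, multiplied and compiled into circuits in polynomial time. Under conjugation, the non-identity Paulis $\mathsf X^a\mathsf Z^b$ form two orbits up to sign, according to the parity of $a\cdot b$. Each orbit has at least $4^m/4$ elements.

**Fact 2** [26]. A real stabiliser state is proportional to $\sum_{x:Mx=c}(-1)^{q(x)}|x\rangle$ for an efficiently computable affine subspace and polynomial $q$ of degree at most two. Applying a Pauli removes $c$ and the linear terms of $q$.

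**Fact 3** [27]. A nonzero function on $\mathbb F_2^\mu$ that is orthogonal to all polynomials of degree at most $r<\mu$ has weight at least $2^{r+1}$.

**Fact 4 (Pauli twirl; see e.g. [28]).** Suppose a register is encrypted with a uniform Pauli, given to an adversary, taken back and decrypted, and the key has no other use. This is equivalent to the following procedure. Keep the register and give the adversary halves of EPR pairs. Bell-measure the returned qubits against the other halves, and apply the resulting Pauli $E$ to the register.

Indeed, an adversarial Kraus operator $\sum_EE\otimes A_E$ yields the Kraus operators $E\otimes A_E$ in both procedures. If the register is never returned, the adversary holds a maximally mixed state in both.

**Universality.** On at least three qubits, the Clifford group and $\mathsf{CCZ}$ generate a dense subgroup of the unitary group up to phase [24]. By the Solovay–Kitaev theorem, any polynomial-size circuit can be compiled into our gate set to precision $2^{-\lambda}$ with polynomial overhead.
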